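\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Bx}{\operatorname{Box}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title{Realization of Hodge vectors and limit Hodge numbers by lattice
polytopes\footnote{{\bf 2020 Mathematics Subject Classification:}
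52B20, 14M25, 14D07, 32S35.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which vectors are Hodge vectors of lattice polytopes: every
palindromic vector of non-negative integers with non-zero ends occurs, even
for an empty simplex. We also characterize, up to a Tate twist, the limit Hodge
numbers of the top weight part of degenerating toric hypersurfaces. For
spanning polytopes, in contrast, we show that the Hodge vector has no zero entry.
\end{abstract}

\section{Introduction}\label{sec:1}

This paper solves the realization problem for the Hodge vectors of lattice
polytopes and for their refinement by monodromy. Let $P\subset\RR^d$ be a
$d$-dimensional lattice polytope, $d\geq2$, and let $Z_f\subset(\CC^*)^d$ be the
hypersurface defined by a generic Laurent polynomial $f$ with Newton polytope
$P$. By Danilov-Khovanskii \cite{DK}, the Hodge numbers of
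\begin{equation}\label{eq:V}
V_f=\Gr^W_{d-1}H^{d-1}_c(Z_f;\CC)
\end{equation}
depend only on $P$. They are the coefficients of Stanley's local
$h^*$-polynomial $l^*(P;t)=\sum_{i=1}^d l^*_it^i$, namely
$l^*_i=h^{i-1,d-i}(V_f)$ (see \cite{Stanley}, \cite{BM} and
\cite[Section 2]{KN}). Following Kurylenko-Nill \cite{KN}, we delete the
leading and trailing zeros of $(l^*_1,\ldots,l^*_d)$ and call what remains the
\emph{Hodge vector} of $P$. It is palindromic and its entries are non-negative
integers. The problem is to decide which such vectors occur.

Further restrictions are known under additional hypotheses. If $P$ has an
interior lattice point, the first entry is the smallest one by Katz-Stapledon
\cite[Theorem 7.20]{KS1}. If $P$ has the integer decomposition property, the
vector is unimodal by Adiprasito-Papadakis-Petrotou-Steinmeyer \cite{APPS}.
On the side of constructions, circuits give the Hodge vectors of hypergeometric
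motives (see \cite{RV} and \cite{RRV}), free joins multiply local
$h^*$-polynomials, and the twists of \cite{KN} multiply a Hodge vector by an
integer. For the local $h$-vectors of subdivisions of a simplex, where no
lattice is involved, the corresponding problem was solved by Chan \cite{Chan}.
We are not aware of an earlier characterization for lattice polytopes. Our
first result says that there is no further restriction. A lattice simplex is
called empty if its vertices are its only lattice points.

\begin{theorem}\label{thm:1-1}
Let $h=(h_0,\ldots,h_w)$ be a vector of non-negative integers such that
$h_0>0$ and $h_p=h_{w-p}$ for all $p$. Set $R=h_0+\cdots+h_w$. Then for every
$d\geq16R+2w$ with $d\equiv w+1\pmod 2$ there exists an empty lattice simplex
of dimension $d$ and normalized volume $2^R$ whose Hodge vector is $h$.
\end{theorem}

\noindent The congruence for $d$ is forced by the symmetry of $l^*(P;t)$.

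Next let $\cS$ be a regular lattice subdivision of $P$. It defines a
degeneration of $Z_f$, and the limit Hodge numbers of $V_f$ are recorded by the
local limit mixed $h^*$-polynomial $l^*(P,\cS;u,v)$ of Katz-Stapledon
\cite{KS1}, \cite{KS2} (see Section \ref{sec:2}). We say that a polynomial
$H=\sum h^{p,q}u^pv^q$ with non-negative integer coefficients is
\emph{admissible of weight $w$} if
\begin{equation}\label{eq:adm}
h^{p,q}=h^{q,p}=h^{w-q,w-p}\quad(p,q\in\ZZ),\qquad
h^{p-1,q-1}\leq h^{p,q}\quad(p+q\leq w).
\end{equation}
Katz and Stapledon proved that $l^*(P,\cS;u,v)$ is admissible of weight $d+1$.
We prove the converse up to a power of $uv$.

\begin{theorem}\label{thm:1-2}
Let $H\neq0$ be admissible of weight $w$. Then there exist an integer $c>0$, a
lattice polytope $P$ of dimension $w+2c-1$ and a regular lattice triangulation
$\cS$ of $P$ such that $l^*(P,\cS;u,v)=(uv)^cH$.
\end{theorem}

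\noindent In particular, we determine all the Jordan normal forms of the
monodromy logarithms on $V_f$ for these degenerations (Corollary
\ref{cor:jordan}).

Our constructions use high dimensions, and lattices which are far from being
generated by the lattice points of the polytope. The next theorem shows that the
second feature cannot be avoided, nor can the first for simplices. Denote by
$\iota(P)$ the index in $\ZZ^d$ of the group generated by the differences of
points of $P\cap\ZZ^d$. The polytope $P$ is called spanning if $\iota(P)=1$.

\begin{theorem}\label{thm:1-3}
\begin{enumerate}
\item The vector $(l^*_1,\ldots,l^*_d)$ has at most $\iota(P)$ maximal runs of
consecutive non-zero entries. In particular, it has no internal zeros if $P$ is
spanning.
\item For each $d$ there exists $C_d>0$ with the following property. If $P$ is
a lattice simplex of dimension $d$ and $l^*_i\neq0$, then
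$l^*_j\leq\Vol(P)\leq C_d\,l^*_i$ for all $j$. Here $\Vol$ is the normalized
volume.
\end{enumerate}
\end{theorem}

\noindent The spanning case of (i) is a local counterpart of the theorem of
Hofscheier-Katth\"an-Nill \cite{HKN} on $h^*$-vectors.

Section \ref{sec:2} collects the facts that we need on local $h^*$-polynomials.
In Section \ref{sec:3} we refine the lattice of a join by a finite abelian group
$G$ and write the resulting polynomial as a sum of products indexed by $G$. In
Section \ref{sec:4} we choose the factors so that only the standard generators
of $G$ and their inverses contribute. This proves Theorems \ref{thm:1-1} and
\ref{thm:1-2}. Theorem \ref{thm:1-3} is proved in Section \ref{sec:5}.

\section{Preliminaries on local $h^*$-polynomials}\label{sec:2}

We recall some definitions and results from \cite{Stanley} and \cite{KS1}. A
convenient survey is \cite[Section 2]{BKN}. We write
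$[s]_t=1+t+\cdots+t^{s-1}$. The empty set counts as a face and as a cell, of
dimension $-1$.

In Sections \ref{sec:2}--\ref{sec:4}, a lattice polytope $P$ comes with a
lattice $M$ of rank $\dim P+1$ and a homomorphism $\deg\colon M\to\ZZ$, and its
vertices are elements of $M$ of degree one. For a simplex $F\subset P$ with
vertices $v_1,\ldots,v_k\in M$ we set
\[
\Bx(F)=\{x_1v_1+\cdots+x_kv_k\mid 0<x_i<1\},\qquad \Bx(\emptyset)=\{0\}.
\]

For faces $Q'\preceq Q$ of $P$, let $g([Q',Q];t)$ be the $g$-polynomial of the
interval $[Q',Q]$ of the face poset. It has non-negative coefficients and
constant term $1$, it equals $1$ for Boolean intervals, and it is multiplicative
for products of posets. If the interval without its top element is the face
poset of a simplicial sphere of dimension $e-1$ with $h$-polynomial $h(t)$, then
the $g$-polynomial is the part of degree $\leq e/2$ of $(1-t)h(t)$.

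\begin{definition}
Let $\cS$ be a lattice triangulation of $P$ and $F\in\cS$. For the faces $Q$ of
$P$ containing $F$, the relative local $h$-polynomials $l_Q(F;t)$ are determined
recursively by
\begin{equation}\label{eq:rec}
h(\lk_{\cS|_Q}F;t)=\sum_{F\subset Q'\preceq Q}l_{Q'}(F;t)\,g([Q',Q];t),
\end{equation}
where the left hand side is the $h$-polynomial of the link of $F$ in the
restriction of $\cS$ to $Q$.
\end{definition}

If the face $Q$ is itself a cell of $\cS$, then \eqref{eq:rec} gives
\begin{equation}\label{eq:triv}
l_Q(Q;t)=1,\qquad l_Q(F;t)=0\quad(F\neq Q).
\end{equation}

\begin{proposition}[{\cite[Corollary 4.5 and Theorem 6.1]{KS1}}]\label{prp:pos}
The coefficients of $l_Q(F;t)$ are non-negative, and
$l_Q(F;t)=t^{\dim Q-\dim F}\,l_Q(F;t^{-1})$.
\end{proposition}

\begin{definition}
For a class $\chi\in M_\QQ/M$, regarded as a subset of $M_\QQ$, we set
\begin{equation}\label{eq:def}
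l^*_\chi(P,\cS)=\sum_{F\in\cS}\ \sum_{x\in\Bx(F)\cap\chi}
u^{\deg x}\,v^{\dim F+1-\deg x}\,l_P(F;uv).
\end{equation}
The exponents in this sum are rational numbers.
\end{definition}

For $\chi=0$ this is the polynomial $l^*(P,\cS;u,v)$ of Katz-Stapledon. Counting
lattice points class by class is a known device. It is used by Matsui-Takeuchi
\cite[Section 2]{MT} and Stapledon \cite{Stapledon} to separate the eigenvalues
of monodromies.

\begin{theorem}[Katz-Stapledon \cite{KS1}, \cite{KS2}]\label{thm:KS}
Let $d=\dim P\geq2$.
\begin{enumerate}
\item We have $l^*(P,\cS;t,1)=l^*(P;t)$.
\item Let $f_z=\sum_a c_az^{\nu(a)}x^a$, $0<|z|\ll1$, be a family of Laurent
polynomials with Newton polytope $P$, generic coefficients $c_a$, and integral
heights $\nu(a)$ inducing the regular subdivision $\cS$. Then the coefficient of
$u^{p+1}v^{q+1}$ in $l^*(P,\cS;u,v)$ is the Hodge number $h^{p,q}$ of the limit
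mixed Hodge structure of $V_{f_z}$ at $z=0$. The weight filtration of this
structure is the monodromy filtration centered at $d-1$.
\end{enumerate}
\end{theorem}

\section{Twisted joins}\label{sec:3}

Let $Q_1,\ldots,Q_r$ be lattice polytopes with lattices $M_j$ and regular
lattice triangulations $\cS_j$. We call them blocks. Let $G$ be a finite abelian
group and let $\varphi_j\colon G\to(M_j)_\QQ/M_j$ be homomorphisms such that
\begin{equation}\label{eq:cond}
\varphi=(\varphi_1,\ldots,\varphi_r)\ \text{is injective},\qquad
\sum_j\deg\varphi_j(y)=0\ \text{in}\ \QQ/\ZZ\quad(y\in G).
\end{equation}
Let $M\subset\bigoplus_j(M_j)_\QQ$ be the inverse image of $\varphi(G)$. The sum
of the degree maps is integral on $M$. Hence the convex hull $P$ of
$Q_1\cup\cdots\cup Q_r$ is a lattice polytope for $M$, of dimension
$\sum_j(\dim Q_j+1)-1$. The joins $F_1*\cdots*F_r$ with $F_j\in\cS_j$ form a
lattice triangulation $\cS$ of $P$. It is regular: extend convex functions
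defining the $\cS_j$ homogeneously to the cones over the $Q_j$ and add them. We
call $(P,\cS)$ the \emph{twisted join} of the blocks. When all the blocks are
points, this is the usual description of lattice simplices by finite groups or
linear codes (see \cite{BH} and \cite{Kurylenko}).

\begin{proposition}\label{prp:join}
For a twisted join we have
\begin{equation}\label{eq:join}
l^*(P,\cS;u,v)=\sum_{y\in G}\ \prod_{j=1}^r l^*_{\varphi_j(y)}(Q_j,\cS_j).
\end{equation}
\end{proposition}

\begin{proof}
The face poset of $P$ is the product of those of the $Q_j$, and links in $\cS$
are joins of links in the $\cS_j$. Both $h$ and $g$ are multiplicative. So
products of solutions of the recursions \eqref{eq:rec} for the blocks solve the
recursion for $P$, and $l_P(F_1*\cdots*F_r;t)=\prod_jl_{Q_j}(F_j;t)$. Moreover
$\Bx(F_1*\cdots*F_r)=\prod_j\Bx(F_j)$, and $M$ is the disjoint union of the sets
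$\prod_j\varphi_j(y)$ for $y\in G$. Substituting in \eqref{eq:def} gives
\eqref{eq:join}.
\end{proof}

We use three kinds of blocks. The first is a point, with lattice $\ZZ$. By
\eqref{eq:triv} we have
\begin{equation}\label{eq:point}
l^*_0(\mathrm{pt})=0,\qquad
l^*_\chi(\mathrm{pt})=u^{\chi}v^{1-\chi}\quad(0<\chi<1).
\end{equation}

The second one produces a single Jordan block. For $m\geq2$, take the lattice
generated by elements $a_1,\ldots,a_m,b_1,\ldots,b_m$ of degree one with the
single relation $\sum a_i=\sum b_i$, and let $L_m$ be the convex hull of these
$2m$ points. It has dimension $2m-2$. Its proper faces are the simplices which
omit at least one $a_i$ and at least one $b_j$. The simplices which omit at
least one $a_i$ form one of the two triangulations of this circuit, both of which
are regular. We equip $L_m$ with it. The following computation is of the kind
carried out for circuits in \cite{RV}.

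\begin{lemma}\label{lem:circuit}
For $1\leq s\leq m$ let $\chi_s$ be the class of $(b_1+\cdots+b_s)/2$. Then
\[
l^*_{\chi_s}(L_m)=(uv)^{m-s/2}\,[s]_{uv}.
\]
\end{lemma}

\begin{proof}
A point of the box of a cell is of the form $x=\sum x_ia_i+\sum y_jb_j$, where
the coefficients lie in $[0,1)$ and some $x_i$ is zero. It belongs to $\chi_s$
if and only if there exists $\theta\in\RR$ such that, modulo $\ZZ$,
\[
x_i\equiv\theta\ \ (\text{all }i),\qquad
y_j\equiv\tfrac12-\theta\ \ (j\leq s),\qquad y_j\equiv-\theta\ \ (j>s).
\]
This forces $\theta\equiv0$. Thus the only term of \eqref{eq:def} comes from
$x=(b_1+\cdots+b_s)/2$ and the cell $F$ with vertices $b_1,\ldots,b_s$. It equals
$(uv)^{s/2}l_{L_m}(F;uv)$.

The link of $F$ is the join of the boundary of the simplex on $a_1,\ldots,a_m$
with the simplex on $b_{s+1},\ldots,b_m$. Its $h$-polynomial is $[m]_t$. If
$s=m$, no proper face contains $F$, and $l_{L_m}(F;t)=[m]_t$. If $s<m$, then $F$
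is a face of $L_m$. Since every proper face is a cell, \eqref{eq:rec} and
\eqref{eq:triv} give $[m]_t=g([F,L_m];t)+l_{L_m}(F;t)$. The interval $[F,L_m]$
without its top element is the face poset of the join of the boundaries of two
simplices with $m$ and $m-s$ vertices. This sphere has dimension $2m-s-3$ and
$h$-polynomial $[m]_t[m-s]_t$, so $g([F,L_m];t)=[m-s]_t$. In both cases
$l_{L_m}(F;t)=t^{m-s}[s]_t$.
\end{proof}

The third block is the prism $\Pi=\Delta_1\times\Delta_2$, the product of the
unimodular simplices of dimensions one and two. Denote its vertices by $p_{ij}$
($i=1,2$, $j=1,2,3$), so that $p_{1j}-p_{1k}=p_{2j}-p_{2k}$. We use the staircase
triangulation, which is regular. Its maximal cells have the vertex sets
\[
T_1=\{p_{11},p_{12},p_{13},p_{23}\},\quad
T_2=\{p_{11},p_{12},p_{22},p_{23}\},\quad
T_3=\{p_{11},p_{21},p_{22},p_{23}\},
\]
and each $T_i$ is a basis of the lattice. We identify
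$(\alpha,\beta)\in(\QQ/\ZZ)^2$ with the class of
$\alpha(p_{11}-p_{12})+\beta(p_{23}-p_{22})$. These classes are distinct and
have degree zero.

\begin{lemma}\label{lem:prism}
We have $l^*_{(0,0)}(\Pi)=0$, and $l^*_{(\alpha,\beta)}(\Pi)=(uv)^2$ for
$(\alpha,\beta)\neq(0,0)$.
\end{lemma}

\begin{proof}
Write $\{\cdot\}$ for the fractional part. The class $(\alpha,\beta)$ has
exactly one representative $x_i$ with coordinates in $[0,1)$ in the basis $T_i$:
\begin{align*}
x_1&=\{\alpha\}p_{11}+\{-\alpha-\beta\}p_{12}+\{\beta\}p_{13},\\
x_2&=\{\alpha\}p_{11}+\{-\alpha\}p_{12}+\{-\beta\}p_{22}+\{\beta\}p_{23},\\
x_3&=\{\alpha\}p_{21}+\{-\alpha-\beta\}p_{22}+\{\beta\}p_{23}.
\end{align*}
These are all the points appearing in \eqref{eq:def}. If $x_1\neq x_2$, then
$\beta\neq0$. The cell $F$ with $x_1\in\Bx(F)$ is then a proper face of $\Pi$
containing $p_{13}$, so it lies in only one maximal cell and its link has
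$h$-polynomial $1$. The term $Q'=F$ of \eqref{eq:rec} already has constant term
$1$. Hence $l_\Pi(F;t)=0$ by Proposition \ref{prp:pos}. The same argument with
$p_{21}$ applies to $x_3$. So only $x_2$ can contribute. Let $F$ now be the cell
with $x_2\in\Bx(F)$.

If $\alpha$ and $\beta$ are both non-zero, then $F$ is maximal, $\deg x_2=2$ and
$l_\Pi(F;t)=1$. If exactly one of them is non-zero, then $\deg x_2=1$ and $F$ is
one of the edges $p_{11}p_{12}$, $p_{22}p_{23}$ of $\Pi$. This edge lies in two
maximal cells, and in just one triangle of each of the two facets containing it.
By \eqref{eq:rec}, $l_Q(F;t)=0$ for these facets $Q$, and
$l_\Pi(F;t)=(1+t)-1=t$. In both cases the contribution is $(uv)^2$.

Finally let $\alpha=\beta=0$, so that $F=\emptyset$. The triangulation has
$h$-polynomial $1+2t$. By \eqref{eq:rec} and Proposition \ref{prp:pos},
$l_\Pi(\emptyset;t)$ has degree at most one and equals
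$t^4l_\Pi(\emptyset;t^{-1})$. It is therefore zero.
\end{proof}

\section{Hodge vectors and Jordan normal forms}\label{sec:4}

Throughout this section, $G=\langle e_1\rangle\oplus\cdots\oplus\langle
e_k\rangle$ is a group in which each $e_i$ has order $2$ or $4$, and
\[
E=\{\pm e_1,\ldots,\pm e_k\}\subset G.
\]
We first remove the terms of \eqref{eq:join} with $y\notin E$ by using points
alone.

\begin{lemma}\label{lem:select1}
Assume that at most one $e_i$ has order $2$, and set $R=\sharp E$, so that
$\sharp G=2^R$. Then there exist homomorphisms
$\lambda_1,\ldots,\lambda_{8R}\colon G\to\QQ/\ZZ$ such that
\begin{enumerate}
\item an element $y\in G$ satisfies $\lambda_j(y)\neq0$ for all $j$ if and only
if $y\in E$,
\item for each $y\neq0$ there are at least two indices $j$ with
$\lambda_j(y)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of homomorphisms $G\to\QQ/\ZZ$ which are non-zero on
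every $e_i$. For a uniformly random $\lambda\in\Lambda$, the values on the
generators of order $4$ are independent and uniform in $\{1/4,1/2,3/4\}$. The
value on a generator of order $2$ is $1/2$. Write $y=\sum c_ie_i$ with
$0\leq c_i<\operatorname{ord}e_i$.

If $y\neq0$, then $\lambda(y)\neq0$ with probability at least $1/3$. This is
clear if $y$ is the generator of order $2$. Otherwise $c_i\neq0$ for some $e_i$
of order $4$, and $c_i\lambda(e_i)$ takes at least two values, each with
probability at least $1/3$.

We claim that for $y\notin E$ we have $\lambda(y)=0$ with probability at least
$1/9$. We may assume $y\neq0$. Suppose that $c_i$ is odd for some $e_i$ of order
$4$. Then $y'=y-c_ie_i$ is non-zero, and $c_i\lambda(e_i)$ is uniform in
$\{1/4,1/2,3/4\}$ and independent of $\lambda(y')$. The claim follows from the
previous paragraph applied to $y'$. In the remaining case, $2y=0$ and $c_i=2$
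for some $i$. Then $\lambda(y-2e_i)\in\{0,1/2\}$, and $2\lambda(e_i)$ takes each
of these two values with probability at least $1/3$. This proves the claim.

Since $2^R(8/9)^{6R}<1$, there is a list of $6R$ elements of $\Lambda$ which
satisfies (i). Let $\mu_0\in\Lambda$ take the value $1/2$ on all the generators.
For each $e_i$ of order $4$, let $\mu_i\in\Lambda$ be obtained from $\mu_0$ by
changing the value on $e_i$ to $1/4$. As $(\mu_0-\mu_i)(y)=c_i/4$, these
$\lfloor R/2\rfloor+1\leq R$ homomorphisms have trivial common kernel. We add
each of them twice to the list, and then repeat any member until the length is
$8R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1-1}]
For each $p>w/2$ take $h_p$ generators of order $4$, with the label $(p,w-p)$.
If $w$ is even, take also $\lfloor h_{w/2}/2\rfloor$ generators of order $4$
and, when $h_{w/2}$ is odd, one generator of order $2$, all with the label
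$(w/2,w/2)$. This defines $G$, with $\sharp E=R$. Denote the label of $e_i$ by
$(p_i,q_i)$.

Set $n=d+1-16R$. Then $n\geq2w$ and $n\equiv w\pmod2$. Define homomorphisms
$\tau_1,\ldots,\tau_n\colon G\to\QQ/\ZZ$ by
\begin{equation}\label{eq:tau}
\tau_j(e_i)=\begin{cases}3/4&(j\leq2(p_i-q_i)),\\ 1/2&(\text{otherwise}).
\end{cases}
\end{equation}
This makes sense because $p_i=q_i$ when $e_i$ has order $2$. By
\eqref{eq:point},
\begin{equation}\label{eq:tauprod}
\prod_{j=1}^n l^*_{\tau_j(\pm e_i)}(\mathrm{pt})
=(uv)^{n/2}(u/v)^{\pm(p_i-q_i)/2}.
\end{equation}
Take $d+1$ points as blocks, with the homomorphisms $\lambda_j$ and
$-\lambda_j$ of Lemma \ref{lem:select1} and the $\tau_j$. Their sum takes on
$e_i$ the value $(n+p_i-q_i)/2$, which is an integer. Together with Lemma
\ref{lem:select1} (ii), this gives \eqref{eq:cond}. The twisted join $P$ is a
$d$-simplex of normalized volume $\sharp G=2^R$.

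By Lemma \ref{lem:select1} (i), only the elements of $E$ contribute to
\eqref{eq:join}. For them each pair $\pm\lambda_j$ gives the factor $uv$. Hence
\eqref{eq:tauprod} yields
\[
l^*(P,\cS;u,v)=(uv)^{8R+(n-w)/2}\sum_{p=0}^wh_pu^pv^{w-p},
\]
and the Hodge vector of $P$ is $h$. A lattice point of $P$ other than a vertex
would have as barycentric coordinates the fractional parts of the components of
$\varphi(y)$ for some $y\neq0$. By Lemma \ref{lem:select1} (ii), these add up to
at least $2$. So $P$ is empty.
\end{proof}

For Theorem \ref{thm:1-2} we need several generators of order $2$. Points no
longer suffice to select $E$, since a homomorphism to $\QQ/\ZZ$ which is non-zero
on three elements of order $2$ is non-zero on their sum. Prisms allow us to use
homomorphisms to $(\QQ/\ZZ)^2$ instead.

\begin{lemma}\label{lem:select2}
Let $\Psi$ be the finite set of homomorphisms $\psi\colon G\to(\QQ/\ZZ)^2$ which
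are non-zero on every $e_i$. Then
\begin{enumerate}
\item an element $y\in G$ satisfies $\psi(y)\neq0$ for all $\psi\in\Psi$ if and
only if $y\in E$,
\item the elements of $\Psi$ have trivial common kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\notin E$ and write $y=\sum_{i\in I}c_ie_i$ with
$0<c_i<\operatorname{ord}e_i$. If $\sharp I\leq1$, then $y=0$ or $y=2e_i$, and
we send all the generators to $(1/2,0)$. Let $\sharp I\geq2$. There are elements
$z_i$ ($i\in I$) of order $2$ in $(\QQ/\ZZ)^2$ with sum zero: take them in equal
pairs, together with the three distinct elements of order $2$ if $\sharp I$ is
odd. Set $\psi(e_i)=z_i$ if $c_i$ is odd. If $c_i=2$, then $e_i$ has order $4$
and we choose $\psi(e_i)$ with $2\psi(e_i)=z_i$. For $i\notin I$ set
$\psi(e_i)=(1/2,0)$. Then $\psi\in\Psi$ and $\psi(y)=0$. This proves (i).

For (ii), send $e_i$ to $(1/\operatorname{ord}e_i,0)$ and the other generators
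to $(0,1/2)$. The first component of this element of $\Psi$ determines the
coefficient of $e_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1-2}]
For $p,q\geq0$ with $p+q\leq w$, set $n^{p,q}=h^{p,q}-h^{p-1,q-1}$. By
\eqref{eq:adm} we have $n^{p,q}=n^{q,p}\geq0$ and
\begin{equation}\label{eq:strings}
H=\sum_{p+q\leq w}n^{p,q}\,u^pv^q\,[w+1-p-q]_{uv}.
\end{equation}
Indeed, the coefficients of the two sides agree for $p+q\leq w$, and both are
invariant under $(p,q)\mapsto(w-q,w-p)$.

For each $(p,q)$ with $p\geq q$ take $n^{p,q}$ generators with the label
$(p,q)$. They have order $4$ if $p>q$ and order $2$ if $p=q$. This defines $G$.
If $e_i$ has the label $(p_i,q_i)$, put $s_i=w+1-p_i-q_i$. Set $m=w+2$ and
$n=3w+1$, and take the following blocks:
\begin{enumerate}
\item one prism $\Pi$ for each $\psi\in\Psi$, with the homomorphism $\psi$,
\item the polytope $L_m$, with the homomorphism $e_i\mapsto\chi_{s_i}$, which is
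well defined because $2\chi_{s_i}=0$,
\item $n$ points, with the homomorphisms $\tau_j$ defined by \eqref{eq:tau}.
\end{enumerate}
The sum of the degrees of the images of $e_i$ is
$s_i/2+(n+p_i-q_i)/2=2w+1-q_i$, an integer. Together with Lemma
\ref{lem:select2} (ii), this gives \eqref{eq:cond}. Let $(P,\cS)$ be the twisted
join and set $c=2\sharp\Psi+m+w$. Then
\[
\dim P+1=4\sharp\Psi+(2m-1)+n=w+2c.
\]
By Lemmas \ref{lem:prism} and \ref{lem:select2} (i), the terms of
\eqref{eq:join} with $y\notin E$ vanish. By Lemmas \ref{lem:circuit} and
\ref{lem:prism} and \eqref{eq:tauprod}, the term of $e_i$ is
\[
(uv)^{2\sharp\Psi}\cdot(uv)^{m-s_i/2}[s_i]_{uv}\cdot
(uv)^{n/2}(u/v)^{(p_i-q_i)/2}=(uv)^c\,u^{p_i}v^{q_i}[s_i]_{uv}.
\]
If $p_i>q_i$, then $-e_i\neq e_i$, and its term is obtained by exchanging $u$
and $v$. By \eqref{eq:strings}, the sum of all the terms is $(uv)^cH$.
\end{proof}

For a family as in Theorem \ref{thm:KS} (ii), let $N$ be the logarithm of the
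unipotent part of the monodromy on $V_{f_z}$.

\begin{corollary}\label{cor:jordan}
A non-empty partition is the Jordan type of $N$ for some such family of
hypersurfaces of even (resp.\ odd) dimension if and only if each of its even
(resp.\ odd) parts has even multiplicity.
\end{corollary}

\begin{proof}
Suppose that $l^*(P,\cS;u,v)=(uv)^cH$ with $H$ admissible of weight
$w=\dim P+1-2c$. The dimension of the hypersurfaces has the parity of $w$. By
Theorem \ref{thm:KS} (ii), the number of Jordan blocks of size $s$ is
$\sum_{p+q=w+1-s}n^{p,q}$. If $s\equiv w\pmod2$, this sum has no term with $p=q$,
so it is even.

Conversely, take $w$ of the required parity and at least as large as all the
parts. Represent each part $s\not\equiv w$ by a summand of \eqref{eq:strings}
with $p=q=(w+1-s)/2$. Represent each pair of equal parts $s\equiv w$ by the two
summands with $p+q=w+1-s$ and $|p-q|=1$. The sum is admissible, and Theorem
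\ref{thm:1-2} applies.
\end{proof}

\section{Restrictions from the index and the dimension}\label{sec:5}

For Theorem \ref{thm:1-3} (i) we use the Radon transform (Brylinski
\cite{Brylinski}; see also \cite[Chapter IV]{KW}). For $r\geq2$, it induces an
equivalence between the categories of perverse sheaves modulo constant ones on
$\PP^r$ and on the dual projective space. Consequently, if $K$ is a simple
perverse sheaf on $\PP^r$, then over a suitable dense open set of hyperplanes $L$
the local system with stalks $H^{-1}(L;K|_L)$ has at most one non-constant simple
constituent. We combine this with Griffiths transversality, in the way familiar
from hypergeometric motives \cite{RRV}.

\begin{proof}[Proof of Theorem \ref{thm:1-3} (i)]
Let $X$ be a smooth projective toric compactification of $T=(\CC^*)^d$ whose fan
refines the normal fan of $P$. The monomials with exponents in $P\cap\ZZ^d$
define a morphism $\pi\colon X\to\PP^r$. The torus $T'=\pi(T)$ is open in
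$\pi(X)$, we have $\pi^{-1}(T')=T$, and $T\to T'$ is an unramified abelian
covering of degree $\iota=\iota(P)$. The decomposition theorem \cite{BBD} gives
\[
R\pi_*\CC_X[d]\simeq K_1\oplus\cdots\oplus K_\iota\oplus K'.
\]
Here the $K_j$ are the intersection complexes of local systems of rank one on
$T'$, so they are simple, and $K'$ vanishes on $T'$.

A polynomial $f$ defines a hyperplane $L_f\subset\PP^r$. Set
$Y_f=\pi^{-1}(L_f)$. For $f$ in a dense open set $U$, the variety $Y_f$ is a
smooth compactification of $Z_f$ transversal to the toric boundary. The spaces
\[
W_f=\operatorname{Im}\bigl(H^{d-1}(Y_f;\CC)\to H^{d-1}(Z_f;\CC)\bigr)
=W_{d-1}H^{d-1}(Z_f;\CC)
\]
form a polarizable variation of Hodge structure $W$ on $U$. Since $W_f$ is dual
to $V_f$, its Hodge numbers are $l^*_1,\ldots,l^*_d$. By proper base change,
$H^{d-1}(Y_f;\CC)=H^{-1}(L_f;R\pi_*\CC_X[d]|_{L_f})$, and the summand coming from
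$K'$ restricts to zero on $Z_f$. Thus $W_f$ is a quotient of
$\bigoplus_jH^{-1}(L_f;K_j|_{L_f})$. After shrinking $U$, the local system $W$
has at most $\iota$ non-constant simple constituents.

It has no constant one. Indeed, by Deligne's semisimplicity and global invariant
cycle theorems \cite{Deligne}, $W$ is semisimple and every invariant class in
$W_f$ comes from the variety $\{(x,L)\mid x\in X,\ \pi(x)\in L\}$. This variety
is a projective bundle over $X$, and the hyperplane class of the dual space
restricts to zero on $Y_f$. So the class comes from $H^{d-1}(X;\CC)$. But the
cohomology of $X$ in positive degrees is spanned by classes supported on
$X\setminus T$, so the class is zero. Hence $W$ has length at most $\iota$.

Let $F^\bullet$ be the Hodge filtration of $W$. If $\Gr_F^pW=0$, Griffiths
transversality gives
$\nabla F^{p+1}\subset F^p\otimes\Omega^1_U=F^{p+1}\otimes\Omega^1_U$. Then
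$F^{p+1}$ is a local subsystem. Therefore the number of maximal runs of non-zero
Hodge numbers does not exceed the length of $W$.
\end{proof}

For (ii) we use a theorem of Lawrence \cite{Lawrence}. For any open subset $O$
of a compact torus, there are finitely many closed subgroups disjoint from $O$
such that every subgroup disjoint from $O$ is contained in one of them. The final
pigeonhole step below is the usual one in volume bounds for lattice simplices.

\begin{proof}[Proof of Theorem \ref{thm:1-3} (ii)]
Let $\mathbb T=\{x\in(\RR/\ZZ)^{d+1}\mid\sum x_j=0\}$. Taking coordinates with
respect to the vertices of $P$, we obtain from its lattice a subgroup
$G\subset\mathbb T$ of order $\Vol(P)$. We have $l^*_i=\sharp(G\cap O)$ for the
open subset
\[
O=\{x\in(0,1)^{d+1}\mid\textstyle\sum x_j=i\}
\]
of $\mathbb T$. In particular, all the coefficients of $l^*(P;t)$ are at most
$\Vol(P)$.

Let $O_k\subset O$ be defined by $1/k<x_j<1-1/k$ for all $j$, and let $B_k$ be
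the union of the subgroups disjoint from $O_k$. By Lawrence's theorem, $B_k$ is
a finite union of closed subgroups, hence a real algebraic subset of $\mathbb T$.
So the decreasing sequence $(B_k)$ is constant from some $k\geq d+1$ on, where
$k$ depends only on $d$ and $i$. For this $k$ we have $B_k\cap O=\emptyset$.
Since $G$ meets $O$, it therefore contains a point $x\in O_k$.

Divide $[0,1)^{d+1}$ into $k^{d+1}$ half-open cubes of side $1/k$. One of them
contains at least $\sharp G/k^{d+1}$ elements of $G$. Subtracting one of these
from all of them, we obtain as many elements of $G$ represented by vectors $z$
with $|z_j|<1/k$. The integer $\sum z_j$ is zero because $k\geq d+1$. Hence
$x+z\in G\cap O$, and $\Vol(P)\leq k^{d+1}l^*_i$.
\end{proof}

\begin{remark}
By Theorem \ref{thm:1-3} (ii), the least dimension of a simplex with Hodge vector
$(1,a,1)$ tends to infinity with $a$. We do not claim that the bound in Theorem
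\ref{thm:1-1} is optimal, and we do not classify the local $h^*$-polynomials of a
fixed dimension.
\end{remark}

\begin{remark}
For spanning polytopes, Theorem \ref{thm:1-3} (i) gives only a necessary
condition. We do not know whether every palindromic vector of positive integers
is the Hodge vector of a spanning polytope.
\end{remark}

\end{document}
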